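\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\Trel}{T_{\mathrm{rel}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Mixing of KCM from a typical configuration:\\optimal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
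\maketitle

\begin{abstract}
Kinetically constrained models (KCM) are reversible spin dynamics with degenerate rates, used to model glasses. They satisfy no uniform logarithmic Sobolev inequality, and their worst-case mixing time on a box is at least linear in its side.

We determine their total variation mixing time from a typical equilibrium configuration. For every update family, dimension and density, this time lies asymptotically between $\frac12\Trel\log N$ and $\Trel\log N$, where $N$ is the volume and $\Trel$ is the relaxation time in infinite volume. Both constants are optimal, so the formula $\frac12\Trel\log N$ known for the Ising model fails for some KCM. When $\Trel<\infty$, we also prove cutoff on tori at almost every scale. For the Fredrickson--Andersen 2-spin facilitated model at low temperature, the best earlier upper bound known to us is of order $N$. The proof rests on a logarithmic Sobolev inequality with an error term which stationarity makes negligible.
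\end{abstract}

\tableofcontents

\section{Introduction}
Kinetically constrained models (KCM) are Markovian spin dynamics in which a site may be refreshed only if a prescribed pattern of facilitating sites is present nearby. Fredrickson and Andersen \cite{FA} proposed them as caricatures of supercooled liquids. Their equilibrium measure is a product, so their slowness is entirely due to the constraint. The constraint also destroys monotonicity and creates blocked configurations. We refer to \cite{book} for a detailed account.

For Glauber dynamics with positive rates on $\Z^d$, relaxation and mixing are closely related. A spectral gap which is uniform in the volume and the boundary condition implies a uniform logarithmic Sobolev inequality \cite{SZ}, and hence mixing in logarithmic time. For the Ising model under strong spatial mixing, Lubetzky and Sly \cite{LS1} proved that a torus with $N$ sites mixes abruptly at time $\frac12\Trel\log N$.

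These implications break down for KCM \cite[Section 7.1]{CMRT}, because a large blocked region can only be eroded from its boundary. However, macroscopic blocked regions do not appear in equilibrium. This leaves open how long it takes for an equilibrium configuration to evolve into an \emph{independent} one, which is the time a simulation needs to produce a new sample. We answer this question for all KCM.

\subsection{Models}
Fix $d\ge1$. An \emph{update family} $\cU$ is a nonempty finite set of \emph{rules}, each of which is a nonempty finite subset of $\Z^d\setminus\{0\}$. Its \emph{range} $r$ is the largest $\ell^\infty$ norm of an element of a rule. In a configuration $\eta\in\{0,1\}^{\Z^d}$, a site $x$ is \emph{infected} if $\eta_x=0$ and \emph{healthy} otherwise. The \emph{constraint} $c_x(\eta)$ equals $1$ if $x+U$ is entirely infected for some $U\in\cU$, and $0$ otherwise. It does not depend on $\eta_x$, and it can only increase when infections are added.

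Fix $q\in(0,1)$ and set $p=1-q$. Let $\mu$ be the product measure under which each site is infected with probability $q$. We write $\mu_S$ and $\var_S$ for the mean and variance with respect to the variables in $S$, the others being fixed. The $\cU$-KCM has generator and Dirichlet form
\[
\cL f=\sum_x c_x(\mu_xf-f),\qquad \cD(f)=\sum_x\mu(c_x\var_xf).
\]
Equivalently, each site carries a Poisson clock of rate one. A ring at $x$ is \emph{legal} if $c_x=1$, and then $\eta_x$ is replaced by an independent Bernoulli$(p)$ coin. The measure $\mu$ is reversible. The \emph{spectral gap} and the \emph{relaxation time} are
\[
\lambda=\inf\left\{\frac{\cD(f)}{\var(f)}:f\text{ local and non-constant}\right\}\in[0,1],\qquad \Trel=\frac1\lambda.
\]

The \emph{East} model is given by $d=1$ and $\cU=\{\{1\}\}$. The rules of the \emph{Fredrickson--Andersen $j$-spin facilitated model} (FA-$j$f) are the sets of $j$ nearest neighbours of the origin. For East, and for FA-$j$f with $j\le d$, one has $\Trel<\infty$ at every $q$ \cite{AD,CMRT}. The same holds for all supercritical and critical families (see \cite[Section 3]{HT}).

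\subsection{Mixing setting}
A \emph{box} is a product of $d$ finite intervals of integers. Unless stated otherwise, the KCM on a box has \emph{infected boundary condition}: all sites outside the box are infected forever. We write $\Lambda_n$ for $\{1,\dots,n\}^d$ with either infected or periodic boundary condition, and we set $N=n^d$. In the periodic case we call $\Lambda_n$ a \emph{torus}.

Let $\Lambda$ be a box or a torus and let $P_t$ be the semigroup of the KCM on $\Lambda$. Set
\[
\beta_\Lambda(t)=\sum_{\eta}\mu(\eta)\,\|P_t(\eta,\cdot)-\mu\|_{\TV},\qquad
t_n(\e)=\inf\{t\ge0:\beta_{\Lambda_n}(t)\le\e\}.
\]
We call $t_n(\e)$ the \emph{typical mixing time}. The initial state is fixed before the distance is taken. Thus, $\beta_{\Lambda_n}(t)$ tends to $0$ (resp.\ $1$) if and only if the distance to equilibrium tends to $0$ (resp.\ $1$) for all initial states outside a set of vanishing $\mu$-probability. This is the average mixing time studied for random walks on graphs, e.g.\ in \cite{EMPS}.

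Earlier work on KCM mostly concerns the worst initial state on a box. If $\Trel<\infty$, the corresponding mixing time is at least of order $n$ and at most of order $N$ \cite[Proposition 3.12]{book}. It is conjectured to be of order $n$ \cite[Conjecture 7.30]{book}. This was proved by Hartarsky and F.~Toninelli \cite{HT} for $q$ close to $1$. Chleboun \cite{Chl}, improving on \cite{CM}, proved it for \emph{oriented} families, whose rules all lie in one open half-space. In one dimension, cutoff is known for East \cite{GLM} and for FA-1f with $q$ large \cite{Ertul}.

Ertul \cite[Theorem 2.1]{Ertul} also treats individual initial states. In his setting this gives $t_n(\e)=O(\log^9n)$, and he notes that this polylogarithmic term is unlikely to be optimal. For oriented families, or for $q$ close to $1$, one may expect the couplings of \cite{Chl,HT} to give $O(\log n)$ with a non-explicit constant. Outside these regimes, for instance for FA-2f on $\Z^2$ at small $q$, we know of no published improvement on the bound $O(N)$.

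\subsection{Results}
Our main result requires no assumption on the model.

\begin{mainthm}[Typical mixing time]\label{th:main}
Fix an update family in any dimension, $q\in(0,1)$ and $\e\in(0,1)$. For both boundary conditions the following holds as $n\to\infty$. If $\Trel<\infty$, then
\[
\left(\tfrac12-o(1)\right)\Trel\log N\le t_n(\e)\le \Trel\log N+O\left((\log\log N)^{2d+2}\right).
\]
If $\Trel=\infty$, then $t_n(\e)/\log N\to\infty$.
\end{mainthm}

In particular, a KCM has a spectral gap if and only if its typical mixing time is logarithmic. Moreover, any low temperature asymptotics for $\Trel$ carry over to $t_n(\e)/\log N$ up to a factor $2$. This factor cannot be reduced.

\begin{mainthm}[Optimality of the constants]\label{th:optimal}
Let $d=1$ and $\e\in(0,1)$. For both boundary conditions the following holds.
\begin{enumerate}
\item[(a)] For the East model with $q>1/2$ we have $t_n(\e)=(\frac12+o(1))\Trel\log n$.
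\item[(b)] For $\cU=\{\{1,\dots,k\}\}$ and $q=1/2$ we have $\Trel<\infty$ and
\[
\liminf_{n\to\infty}\frac{t_n(\e)}{\Trel\log n}\ge\frac1{1-\log_2(1-2^{-k})}.
\]
\end{enumerate}
\end{mainthm}

The bound in (b) exceeds $1/2$ for every $k\ge2$ and tends to $1$ as $k\to\infty$. Although the location of the transition is therefore not a function of $\Trel$ and $N$ alone, the transition is sharp for most volumes. We say that $\cN\subset\mathbb N$ has \emph{logarithmic density one} if $\sum_{n\le m,\,n\notin\cN}1/n=o(\log m)$.

\begin{mainthm}[Cutoff at almost every scale]\label{th:cutoff}
Assume that $\Trel<\infty$ and that $\Lambda_n$ is the torus. There is a set $\cN$ of logarithmic density one such that, for every $\e\in(0,1/2)$ and all large enough $n\in\cN$,
\[
t_n(\e)-t_n(1-\e)\le(\log\log n)^2.
\]
\end{mainthm}

\begin{rem}
We do not prove cutoff along all $n$ for general KCM. Nor do we address the worst-case conjecture recalled above, since stationarity is essential to our argument.
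\end{rem}

\subsection{Organisation}
Section~\ref{sec:mech} explains the results and the proof informally, and Section~\ref{sec:prelim} collects standard facts. The upper bound in Theorem~\ref{th:main} is proved in Sections~\ref{sec:micro}--\ref{sec:global}, which treat increasing length scales. The lower bound is proved in Section~\ref{sec:lower}. Theorems~\ref{th:cutoff} and~\ref{th:optimal} are proved in Sections~\ref{sec:cutoff} and~\ref{sec:optimal} respectively.

\section{Mechanisms}\label{sec:mech}
This section is heuristic and is not used in the proofs.

\subsection{Two ways to remember the initial state}
The first way is available to any spin system. Each site retains a bias of order $e^{-\lambda t}$. Collectively, $N$ such biases can be detected as long as $Ne^{-2\lambda t}\gg1$. This gives the constant $1/2$.

The second way is specific to degenerate rates. A region can remain entirely frozen if a bounded number of sites on its boundary are not updated. This may have probability as large as $e^{-\lambda t}$, regardless of the size of the region. If the region contains a long enough pattern, one occurrence of this event suffices to recognise the initial state. Memory then lasts as long as $Ne^{-\lambda t}\gg1$, which gives the constant $1$. The pattern must be both cheap and informative. In the East model only the fully healthy pattern is blocked, so this mechanism brings nothing. For the rule $\{1,\dots,k\}$ with $k$ large, blocked patterns have almost full entropy.

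The upper bound in Theorem~\ref{th:main} says that there is no better mechanism.

\subsection{Scales}
\paragraph{Microscopic scale.} To flip a site $x$, we keep it healthy and let its surroundings evolve until its constraint is satisfied. This compares the unconstrained Dirichlet form with $\cD$, up to an error carried by configurations in which the wait is long. For a general initial law we could not control the error. After averaging over the initial state it becomes an equilibrium probability, which is small.

\paragraph{Mesoscopic scale.} Consider a box of volume polynomial in $t$, and cut time into intervals of length polylogarithmic in $t$. If the process avoids a certain rare set during one interval, its law acquires a moderate density, and the gap takes over. Otherwise the process visits the rare set in every interval. This has probability about $e^{-\lambda t}$ at most, again because of the gap.

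\paragraph{Global scale.} We cut $\Lambda_n$ into mesoscopic boxes separated by walls, which are thick enough to make the boxes independent. Forgetting the walls loses some information about the initial state. However, the walls occupy a small fraction of the volume, so the loss is much smaller than the amount of entropy that the dynamics dissipates in one unit of time. This yields a differential inequality which transfers the mesoscopic decay rate to $\Lambda_n$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
Constants $c,C>0$ depend only on $\cU$ and $q$, unless stated otherwise, and may change from line to line. We write $B(x,\ell)$ for the closed $\ell^\infty$ ball. We use $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\mu)$, and $\|\cdot\|$ for both its norm and the operator norm.

Let $\cD_\Lambda$ be the Dirichlet form on a box or torus $\Lambda$. An infected boundary only increases the constraints. Hence, for every box $Q$ and every function $f$ of the configuration in $Q$,
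\begin{equation}\label{eq:gap}
\cD_Q(f)\ge\cD(f)\ge\lambda\var(f).
\end{equation}
The first inequality is an equality if the support of $f$ is at distance more than $r$ from the complement of $Q$. We denote by $X^\Lambda$ the stationary KCM on $\Lambda$, and by $X^\Lambda_t(S)$ its restriction to $S$ at time $t$. Then $\beta_\Lambda(t)$ is the total variation distance between the law of $(X^\Lambda_0,X^\Lambda_t)$ and $\mu\otimes\mu$. It is continuous and non-increasing in $t$.

\subsection{Finite speed of propagation}
For $T\ge1$ set $\ell_T=\lceil e^2r(2r+1)^dT\rceil$. In the next lemma, configurations on a torus are viewed as periodic configurations on $\Z^d$.

\begin{lem}[Finite speed]\label{lem:speed}
Consider two processes with the same initial state in $B(x,\ell_T)$. Assume that each site of this ball is either frozen in both, or updated according to the KCM rule in both, with the same clock and coins. Whatever happens outside the ball, the probability that the processes differ at $x$ at some time in $[0,T]$ is at most $e^{-20T}$.
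\end{lem}
\begin{proof}
A first discrepancy at a site of the ball requires a ring at that site and an earlier discrepancy within distance $r$. Tracing back from $x$, we find a path of $m=\lceil\ell_T/r\rceil$ sites, with steps of size at most $r$, whose clocks ring in order during $[0,T]$. This has probability at most $((2r+1)^dT)^m/m!\le e^{-m}\le e^{-20T}$.
\end{proof}

\subsection{Entropy}
For $f\ge0$ write $\Ent_S(f)=\mu_S(f\log f)-\mu_S(f)\log\mu_S(f)$, omitting $S$ if it is the whole domain. We use two classical facts (see \cite{DSC}). Firstly, there is $C_1=C_1(q)\ge1$ such that for every finite $S$ and every $f$,
\begin{equation}\label{eq:LSI}
\Ent_S(f^2)\le C_1\sum_{x\in S}\mu_S(\var_xf).
\end{equation}
Secondly, if $f_s$ is the density of $P_s(\eta,\cdot)$ with respect to $\mu$, then for $s>0$
\begin{equation}\label{eq:dissipation}
-\frac{d}{ds}\Ent(f_s)\ge4\cD_\Lambda\big(\sqrt{f_s}\big).
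\end{equation}
On a torus the chain is reducible, and \eqref{eq:dissipation} is applied on the communicating class of $\eta$.

For probability measures $\nu,\nu'$ on a finite set, let $\KL(\nu|\nu')$ be the relative entropy and let $h(\nu,\nu')=\frac12\sum(\sqrt\nu-\sqrt{\nu'})^2=1-\sum\sqrt{\nu\nu'}$ be the squared Hellinger distance. Recall that
\begin{equation}\label{eq:distances}
h\le\|\nu-\nu'\|_{\TV}\le\sqrt{2h},\qquad 2\|\nu-\nu'\|_{\TV}^2\le\KL(\nu|\nu').
\end{equation}
The ratio of $z\log z-z+1$ to $(\sqrt z-1)^2(1+\log_+z)$ is bounded on $[0,\infty)\setminus\{1\}$. Hence,
\begin{equation}\label{eq:reverse}
\KL(\nu|\nu')\le C\left(1+\log\max\frac{\nu}{\nu'}\right)h(\nu,\nu').
\end{equation}

We denote mutual information by $I(\cdot\,;\cdot)$ and set
\[
I_\Lambda(t)=I(X^\Lambda_0;X^\Lambda_t)=\sum_\eta\mu(\eta)\KL(P_t(\eta,\cdot)|\mu).
\]
Since each configuration on $\Lambda$ has probability at least $e^{-C|\Lambda|}$, the above gives
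\begin{equation}\label{eq:Ibeta}
2\beta_\Lambda(t)^2\le I_\Lambda(t)\le C|\Lambda|\beta_\Lambda(t).
\end{equation}

\section{Microscopic scale}\label{sec:micro}
In Sections~\ref{sec:micro}--\ref{sec:global} we assume $\lambda>0$. Our first goal is to remove the constraint from the Dirichlet form.

\begin{lem}[Removing the constraint]\label{lem:micro}
Let $T\ge1$ and $\ell=\ell_T$. Let $\Lambda$ be a box, or a torus of side greater than $2(\ell+r)$. There are functions $b_x:\{0,1\}^\Lambda\to[0,1]$, $x\in\Lambda$, such that $b_x$ depends only on the sites of $B(x,\ell+r)$, $\mu(b_x)\le2e^{-q\lambda T}$ and, for all $f$,
\begin{equation}\label{eq:micro}
\sum_{x\in\Lambda}\mu(\var_xf)\le T(2\ell+1)^d\,\cD_\Lambda(f)+\mu(Wf^2),\qquad W=\sum_{x\in\Lambda}b_x.
\end{equation}
\end{lem}
\begin{proof}
Fix $x$ and let $B=B(x,\ell)\cap\Lambda$. Let $\hat c_y\le c_y$ be the constraint at $y$ evaluated after making $x$ healthy. On functions of the sites of $\Lambda\setminus\{x\}$, consider the non-negative self-adjoint operator
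\[
H=qc_x+\sum_{y\in B\setminus\{x\}}\hat c_y(1-\mu_y).
\]
Then $-H$ generates the KCM in which only sites of $B$ are updated, started with $x$ healthy and killed when $x$ becomes infected. Let $b_x=e^{-TH}1$ be the probability of surviving until time $T$. It has the required range of dependence.

We have $1-e^{-TH}\le TH$, and $e^{-TH}$ has a non-negative symmetric kernel. Using $2g(\eta)g(\xi)\le g(\eta)^2+g(\xi)^2$, we obtain for any $g$
\begin{equation}\label{eq:killed}
\|g\|^2\le T\langle g,Hg\rangle+\langle g,e^{-TH}g\rangle\le T\langle g,Hg\rangle+\mu(b_xg^2).
\end{equation}
We apply this to $g=\mu_x(\phi_xf)$, where $\phi_x=(\eta_x-p)/\sqrt{pq}$. Note that $g^2=\var_xf\le\mu_x(f^2)$. For $y\ne x$ we have $(1-\mu_y)g=\mu_x(\phi_x(1-\mu_y)f)$, so $\var_yg\le\mu_x(\var_yf)$ by Cauchy--Schwarz. Since $\hat c_y$ does not depend on $\eta_x$ and $\hat c_y\le c_y$, it follows that
\[
\langle g,Hg\rangle=q\mu(c_xg^2)+\sum_{y\in B\setminus\{x\}}\mu(\hat c_y\var_yg)\le\sum_{y\in B}\mu(c_y\var_yf).
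\]
Similarly, $\mu(b_xg^2)\le\mu(b_xf^2)$. Summing \eqref{eq:killed} over $x$ gives \eqref{eq:micro}.

It remains to bound $\mu(b_x)$. This is the persistence estimate of \cite{CMRT} (see also \cite{Chl}), whose proof we include. Let $H'$ be defined like $H$, but on the box $B$ with infected boundary. For any function $g$ of the sites of $B\setminus\{x\}$, we have $\cD_B(\eta_xg)=p\langle g,H'g\rangle$ and $\var(\eta_xg)\ge pq\|g\|^2$. Thus, \eqref{eq:gap} gives $H'\ge q\lambda$. By Lemma~\ref{lem:speed},
\[
\mu(b_x)\le\langle1,e^{-TH'}1\rangle+e^{-20T}\le2e^{-q\lambda T}.\qedhere
\]
\end{proof}

\section{Mesoscopic scale}\label{sec:meso}
We next show that $\beta$ decays at rate $\lambda$, with a prefactor which is quasi-polynomial in the volume.

\begin{prop}[Mesoscopic relaxation]\label{prop:meso}
Let $V\ge3$ and let $Q$ be a box with $|Q|\le V$. Then for all $t\in[0,V]$,
\[
\beta_Q(t)\le\exp\left(-\lambda t+C\log^{2d+2}V\right).
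\]
\end{prop}

We deduce this from the following decomposition of the semigroup of the KCM on $Q$. For a kernel $K$, the Hilbert--Schmidt norm on $L^2(\mu)$ is given by $\|K\|_{\HS}^2=\sum_{\eta,\xi}\mu(\eta)K(\eta,\xi)^2/\mu(\xi)$.

\begin{lem}[Splitting the semigroup]\label{lem:split}
In the above setting, let $L=\log V$. There are $u\in[1,CL^{d+2}]$ and non-negative kernels $K,J$ such that $P_u=K+J$ and
\[
\|K\|_{\HS}\le\exp(CL^{2d+2}),\qquad\|J\|\le e^{-\lambda u}(1+2/V).
\]
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:micro} with $T=L/(q\lambda)$ and $\ell=\ell_T$, so that $\mu(W)\le2$. Set
\[
A=C_1T(2\ell+1)^d,\qquad u=AL,\qquad M=(2\ell+2r+1)^d,\qquad\delta=e^{-u}/V.
\]
Thus, $1\le u\le CL^{d+2}$ and $M\le CL^d$.

\emph{The good set.} Split $Q$ into $M$ classes according to the residues of the coordinates modulo $2\ell+2r+1$. Within a class the variables $b_x$ are independent. By H\"older's inequality and $e^z\le1+(e-1)z$ for $z\in[0,1]$, we get
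\[
\mu(e^{W/M})\le\exp\big((e-1)\mu(W)/M\big)\le e^4.
\]
We may therefore choose $w\le CM(u+L)\le CL^{2d+2}$ so that $G=\{W\le w\}$ satisfies
\begin{equation}\label{eq:Gc}
(1+uV)\mu(G^c)\le\delta^4.
\end{equation}
Let $P^G_s$ be the semigroup of the process killed as soon as it is outside $G$. Set $K=P^G_u$ and $J=P_u-K$. Both kernels are non-negative and self-adjoint.

\emph{The bound on $K$.} We use the classical passage from a defective logarithmic Sobolev inequality to ultracontractivity (cf.\ \cite{DS}). By \eqref{eq:LSI} and \eqref{eq:micro}, every $f$ supported in $G$ satisfies
\[
\Ent(f^2)\le A\cD_Q(f)+C_1w\,\mu(f^2).
\]
For $f\ge0$, Jensen's inequality under the measure $f^2\mu/\mu(f^2)$ gives
\[
\Ent(f^2)\ge\mu(f^2)\log\big(\mu(f^2)/\mu(f)^2\big).
\]
Fix $\eta\in G$. Let $f_s$ be the density of $P^G_s(\eta,\cdot)$ and let $y(s)=\log\mu(f_s^2)$. Since $\mu(f_s)\le1$, the last two displays yield
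\[
y'(s)=-\frac{2\cD_Q(f_s)}{\mu(f_s^2)}\le-\frac2A\big(y(s)-C_1w\big).
\]
As $y(0)=\log(1/\mu(\eta))\le CV$, we get $y(u)\le C_1w+CVe^{-2L}\le C_1w+C$. Averaging $e^{y(u)}$ over $\eta$ gives $\|K\|_{\HS}^2\le e^{C_1w+C}$.

\emph{The bound on $J$.} The stationary process has law $\mu$ after each ring, and the expected number of rings in $[0,u]$ is at most $uV$. Hence, $\mu(J1)\le\delta^4$ by \eqref{eq:Gc}. The set $S=\{J1>\delta^2\}$ therefore satisfies $\mu(S)\le\delta^2$. Let $f\ge0$. Outside $S$ we have $(Jf)^2\le J1\cdot J(f^2)\le\delta^2P_u(f^2)$, so $\|\1_{S^c}Jf\|\le\delta\|f\|$. On $S$ we use $Jf\le P_uf$ and \eqref{eq:gap} to get
\[
\|\1_SJf\|\le\|\1_S\|\mu(f)+\|P_uf-\mu(f)\|\le(\delta+e^{-\lambda u})\|f\|.
\]
Thus, $\|J\|\le e^{-\lambda u}+2\delta\le e^{-\lambda u}(1+2/V)$, because $\lambda\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:meso}]
Let $u,K,J$ be as in Lemma~\ref{lem:split}. Set $\rho=e^{-\lambda u}(1+2/V)$ and $m=\lfloor t/u\rfloor\le V$. We may assume $m\ge1$, since otherwise the bound is trivial. Let $\Pi$ be the kernel $\Pi(\eta,\xi)=\mu(\xi)$. Multiplying the telescopic identity $P_u^m=J^m+\sum_{j=0}^{m-1}J^jKP_u^{m-1-j}$ by $1-\Pi$ on the right, we obtain
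\begin{equation}\label{eq:telescope}
P_{mu}-\Pi=J^m-J^m\Pi+\sum_{j=0}^{m-1}J^jK\big(P_u^{m-1-j}-\Pi\big).
\end{equation}
For a kernel $F$ write $|F|_1=\sum_{\eta,\xi}\mu(\eta)|F(\eta,\xi)|$, so that $|F|_1\le\|F\|_{\HS}$ and $|P_s-\Pi|_1=2\beta_Q(s)$. Since $J$ is non-negative,
\[
|J^m|_1=|J^m\Pi|_1=\langle1,J^m1\rangle\le\rho^m.
\]
Moreover, $\|P_u^i-\Pi\|\le\rho^i$ for $i\ge0$ by \eqref{eq:gap}. Each term of the sum in \eqref{eq:telescope} thus has Hilbert--Schmidt norm at most $\rho^{m-1}\|K\|_{\HS}$. Consequently,
\[
2\beta_Q(t)\le2\beta_Q(mu)\le2\rho^m+V\rho^{m-1}\|K\|_{\HS}.
\]
As $(1+2/V)^m\le e^2$, both $\rho^m$ and $\rho^{m-1}$ are at most $e^{2+2u-\lambda t}$. The bounds on $u$ and $\|K\|_{\HS}$ conclude the proof.
\end{proof}

\section{Global scale}\label{sec:global}
The aim of this section is the following estimate, in which the dependence on the volume is linear.

\begin{thm}[Decay of information]\label{th:entropy}
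For both boundary conditions and $2\le t\le cn^{1/(d+3)}$,
\[
I_{\Lambda_n}(t)\le N\exp\left(-\lambda t+C\log^{2d+2}t\right).
\]
\end{thm}

To prove it, we reduce the problem to boxes of side polynomial in $t$. For a box $Q$ and $T\ge1$, we call $Q^\circ=\{x:B(x,\ell_T)\subset Q\}$ the \emph{$T$-core} of $Q$. Passing to independent small boxes is also central in \cite{LS1,LS2}, where it is done by coupling all initial conditions. Here we use entropy dissipation instead, in the spirit of Holley's free energy method \cite{Holley}.

\begin{prop}[Reduction to mesoscopic boxes]\label{prop:global}
There is a constant $C_0\ge 1$ such that the following holds for $t\ge2$, $R=\lceil C_0t^{d+3}\rceil$ and $n\ge R$. We have
\[
I_{\Lambda_n}(t)\le N\max_QI_Q(t-1)+CNe^{-3t},
\]
the maximum being over boxes with sides at most $2R$. On the torus, $I_Q(t-1)$ may be replaced by $I(X^Q_0;X^Q_{t-1}(Q^\circ))$, where $Q^\circ$ is the $T$-core for $T=3t/(q\lambda)$.
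\end{prop}
\begin{proof}
Let $T=3t/(q\lambda)$ and $\ell=\ell_T$. Write $X=X^{\Lambda_n}$ and $I(s)=I_{\Lambda_n}(s)$. Let $f_s^\eta$ be the density of $P_s(\eta,\cdot)$ and fix $s\in[t-1,t]$.

\emph{Cells and walls.} We partition $\Lambda_n$ into boxes, called \emph{cells}, at random. On the torus, we take a partition into boxes with sides in $[R,2R)$ and shift it uniformly. With infected boundary, we intersect $\Lambda_n$ with a uniformly shifted grid of cubes of side $R$. For a cell $Q$, let $Q'$ be its $T$-core in the first case. In the second case, let $Q'=\{x\in Q:B(x,\ell)\cap\Lambda_n\subset Q\}$. Set $S=\bigcup_QQ'$ and $\cW=\Lambda_n\setminus S$. Each site belongs to $\cW$ with probability at most $2d\ell/R$.

Fix the partition. For $f\ge0$ we have $\Ent(f)=\Ent(\mu_{\cW}f)+\mu(\Ent_{\cW}f)$. We apply this to $f_s^\eta$, use \eqref{eq:LSI} and average over $\eta$ to get
\begin{equation}\label{eq:chain}
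I(s)\le I(X_0;X_s(S))+C_1\sum_{x\in\cW}e_x(s),\qquad e_x(s)=\sum_\eta\mu(\eta)\,\mu\Big(\var_x\sqrt{f^\eta_s}\Big).
\end{equation}

\emph{The cells.} In each cell $Q$, construct $X^Q$ from $X_0(Q)$ and the clocks and coins of $X$. These processes are independent. Let $Y$ be the configuration on $S$ equal to $X^Q_s$ on each $Q'$. By Lemma~\ref{lem:speed}, $X_s$ and $Y$ differ at a given site of $S$ with probability at most $e^{-20T}$. A Bernoulli variable with parameter $z$ has entropy at most $2\sqrt z$. Hence, the conditional Shannon entropy of $X_s(S)$ given $Y$ is at most $2Ne^{-10T}$, and
\begin{align}
I(X_0;X_s(S))&\le I(X_0;Y)+2Ne^{-10T}\nonumber\\
&=\sum_QI\big(X^Q_0;X^Q_s(Q')\big)+2Ne^{-10T}.\label{eq:cells}
\end{align}
By stationarity and the Markov property, $X^Q_0\to X^Q_{s-t+1}\to X^Q_s(Q')$ is a Markov chain whose last two terms have the law of $(X^Q_0,X^Q_{t-1}(Q'))$. By the data processing inequality, each summand in \eqref{eq:cells} is thus at most the maximum in the statement, in either of its versions. Denote that maximum by $\Phi$. Since there are at most $N$ cells, the sum is at most $N\Phi$.

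\emph{The walls.} Apply Lemma~\ref{lem:micro} to $\sqrt{f_s^\eta}$ and average over $\eta$. Stationarity gives $\sum_\eta\mu(\eta)f_s^\eta=1$, so the error term becomes $\mu(W)\le2Ne^{-3t}$. Together with \eqref{eq:dissipation}, this yields
\begin{equation}\label{eq:walls}
\sum_{x\in\Lambda_n}e_x(s)\le-\frac{T(2\ell+1)^d}{4}I'(s)+2Ne^{-3t}.
\end{equation}

Choose $C_0$ so large that $R>2(\ell+r)$ and $2dC_1\ell T(2\ell+1)^d/R\le1/t$ for all $t\ge2$. Averaging \eqref{eq:chain} over the partition and inserting \eqref{eq:cells} and \eqref{eq:walls}, we find
\[
I(s)\le a-\frac{I'(s)}{4t},\qquad a=N\Phi+CNe^{-3t}.
\]
That is, $(I-a)'\le-4t(I-a)$ on $[t-1,t]$. Therefore, $I(t)\le a+e^{-4t}I(t-1)$, and we conclude since $I(t-1)\le N\log2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:entropy}]
Let $R$ be as in Proposition~\ref{prop:global} and set $V=(2R)^d\ge t$. By \eqref{eq:Ibeta} and Proposition~\ref{prop:meso}, every box $Q$ with sides at most $2R$ satisfies
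\[
I_Q(t-1)\le CV\beta_Q(t-1)\le\exp(-\lambda t+C\log^{2d+2}t).
\]
Proposition~\ref{prop:global} concludes the proof, as $\lambda\le1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th:main}]
Take $t=\Trel\log N+C'(\log\log N)^{2d+2}$ with $C'$ large. Theorem~\ref{th:entropy} and \eqref{eq:Ibeta} give, for $n$ large,
\begin{equation}\label{eq:upper}
\beta_{\Lambda_n}(t)\le1/\log^2N.\qedhere
\end{equation}
\end{proof}

\section{Lower bound}\label{sec:lower}
In this section $\lambda$ may vanish. As in \cite{LS1}, we compare the process with many independent copies of a small box.

\begin{lem}[From one box to many]\label{lem:lower}
Let $T\ge\max(1,t)$. Let $Q$ be a box with sides at most $D\le n$ and let $Q^\circ$ be its $T$-core. Let $h$ be the squared Hellinger distance between the law of $(X^Q_0,X^Q_t(Q^\circ))$ and the product of its two marginals. Then, for both boundary conditions,
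\[
\beta_{\Lambda_n}(t)\ge1-\exp\left(-\lfloor n/D\rfloor^dh\right)-Ne^{-20T}.
\]
\end{lem}
\begin{proof}
Place $m=\lfloor n/D\rfloor^d$ disjoint translates of $Q$ in $\Lambda_n$. Observe them at time $0$ and observe their cores at time $t$. By Lemma~\ref{lem:speed}, outside an event of probability $Ne^{-20T}$, this observation coincides with $m$ independent copies of $(X^Q_0,X^Q_t(Q^\circ))$. Under $\mu\otimes\mu$, it consists of $m$ independent samples from the product of the marginals. The quantity $1-h$ is multiplicative over products. By \eqref{eq:distances}, the total variation distance between the two $m$-fold products is therefore at least $1-(1-h)^m$.
\end{proof}

We also use that a non-negative self-adjoint operator $H$ and a unit vector $g$ satisfy
\begin{equation}\label{eq:jensen}
\langle g,e^{-tH}g\rangle\ge e^{-t\langle g,Hg\rangle}.
\end{equation}
This is Jensen's inequality for the spectral measure of $g$.

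\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:main}]
Fix $a>\lambda$ and $0<\theta<1/(2a)$. Choose a local function $g$ with $\mu(g)=0$, $\|g\|=1$ and $\cD(g)\le a$. Set $t=\theta\log N$ and $T=t+\log N$. Let $Q$ be a cube of side $O(\log N)$ whose $T$-core contains the support of $g$. Then $\cD_Q(g)=\cD(g)$, so \eqref{eq:jensen} gives
\[
\mathbb E\big[g(X^Q_0)g(X^Q_t)\big]\ge e^{-at}.
\]
Under the product of the marginals this expectation is $0$. By \eqref{eq:distances}, the quantity $h$ of Lemma~\ref{lem:lower} satisfies $h\ge N^{-2a\theta}/(8\|g\|_\infty^4)$. As $2a\theta<1$, the lemma gives $\beta_{\Lambda_n}(\theta\log N)\to1$. Letting $a\downarrow\lambda$, we see that this holds for every $\theta<\Trel/2$, including when $\Trel=\infty$.
\end{proof}

\section{Cutoff at almost every scale}\label{sec:cutoff}
In this section $\lambda>0$ and $\Lambda_n$ is the torus. The point is that Proposition~\ref{prop:global} and Lemma~\ref{lem:lower} involve the same local quantity. We can therefore compare the end of the transition on one torus with its beginning on a slightly larger one.

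\begin{lem}[Comparing two tori]\label{lem:compare}
There is a constant $\kappa$ such that the following holds for $M$ large enough. If $M/3\le\log n\le M$ and $M^\kappa n\le n'\le n^2$, then
\[
t_n(1/M)\le t_{n'}(1-1/M)+1.
\]
\end{lem}
\begin{proof}
Let $t=t_n(1/M)$, so that $\beta_{\Lambda_n}(t)=1/M$. By \eqref{eq:upper} we have $t\le CM$. By Theorem~\ref{th:main} with $\e=1/2$ and $\Trel\ge1$, we have $t\ge\frac25\log N$, so $Ne^{-3t}\le N^{-1/5}$. Thus, \eqref{eq:Ibeta} and Proposition~\ref{prop:global} provide a box $Q$ with sides at most $D=CM^{d+3}$ such that
\[
I\big(X^Q_0;X^Q_{t-1}(Q^\circ)\big)\ge\frac1{M^2N}.
\]
Here $Q^\circ$ is the $T$-core for $T=3t/(q\lambda)\ge\log N$. By \eqref{eq:reverse}, the corresponding squared Hellinger distance satisfies $h\ge c/(|Q|M^2N)\ge M^{-C}/N$. Lemma~\ref{lem:lower}, applied on $\Lambda_{n'}$ at time $t-1$, gives
\[
\beta_{\Lambda_{n'}}(t-1)\ge1-\exp\left(-M^{\kappa d-C}\right)-N^{-18}>1-1/M,
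\]
provided $\kappa$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cutoff}]
Let $M$ be a large power of $2$. Set $\sigma=(\kappa+1)\log M$ and
\[
F_+(x)=t_{\lfloor e^x\rfloor}(1/M),\qquad F_-(x)=t_{\lfloor e^x\rfloor}(1-1/M).
\]
By \eqref{eq:upper}, $0\le F_-\le F_+\le CM$ on $[M/2,2M]$. By Lemma~\ref{lem:compare}, $F_+(x)\le F_-(x+\sigma)+1$ for $x\in[M/2,M]$. Hence,
\[
\int_{M/2}^M(F_+-F_-)\le\frac M2+\int_M^{M+\sigma}F_-\le CM\log M.
\]
By Markov's inequality, the set
\[
E_M=\left\{x\in[M/2,M):F_+(x)-F_-(x)>\tfrac12\log^2M\right\}
\]
has Lebesgue measure at most $CM/\log M$. The union $E$ of the sets $E_M$ therefore has density zero in $[0,\infty)$.

Let $\cN$ be the set of $n$ such that $[\log n,\log(n+1))\not\subset E$. This interval has length at least $1/(2n)$, so $\cN$ has logarithmic density one. For large $n\in\cN$, pick $x\notin E$ in the interval and let $M$ be the power of $2$ with $x\in[M/2,M)$. Then $1/M\le\e$ and
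\[
t_n(\e)-t_n(1-\e)\le F_+(x)-F_-(x)\le\tfrac12\log^2M\le(\log\log n)^2.\qedhere
\]
\end{proof}

\section{Optimality of the constants}\label{sec:optimal}
In this section $d=1$ and $\cU=\{\{1,\dots,k\}\}$, the case $k=1$ being the East model. We have $\lambda>0$. Indeed, the KCM on an interval with infected boundary is irreducible, and by \cite[Theorem 1]{Bisection} the relaxation time of an irreducible one-dimensional KCM is bounded in terms of $q$ and the range only.

We use a standard consequence of orientation. Recall that $\phi_x=(\eta_x-p)/\sqrt{pq}$. Group the terms of the Fourier--Walsh expansion of a local function $f$ according to their leftmost site. This gives an orthogonal decomposition $f=\mu(f)+\sum_x\phi_xg_x$, where $g_x$ depends only on sites to the right of $x$. Since $c_y$ depends only on sites to the right of $y$,
\begin{equation}\label{eq:oriented}
-\cL(\phi_xg_x)=\phi_x\,H_xg_x,\qquad H_x=c_x+\sum_{y>x}c_y(1-\mu_y).
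\end{equation}
The same holds on an interval. The operator $-H_x$ generates the KCM to the right of $x$, killed at the first legal ring at $x$.

\subsection{The East model}
We show that the East model has few small eigenvalues. Let $Z_m(u)$ be the trace of $P_u$ on an interval of $m$ sites, with $Z_0(u)=1$.

\begin{lem}[Trace bound]\label{lem:trace}
Let $k=1$, $q>1/2$ and $\gamma=(\sqrt q-\sqrt p)^2$. If $m\le V$ and $u=\gamma^{-1}\log(2V^2)$, then $Z_m(u)\le2$.
\end{lem}
\begin{proof}
Let $H^{(j)}$ be the operator $H_0$ on $\{1,\dots,j\}$ with infected boundary. By \eqref{eq:oriented},
\[
Z_m(u)=1+\sum_{j=0}^{m-1}\Tr e^{-uH^{(j)}}.
\]
Fix $j<m$ and let $\xi\in\{1,\dots,j+1\}$ be the leftmost infected site, counting the boundary. Write $H^{(j)}=H'+H''$, where $H'$ contains the term $c_0=\1_{\xi=1}$ and the transitions which change $\xi$, and $H''$ contains the other transitions. Both operators are self-adjoint.

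The transitions in $H''$ are the flips to the right of $\xi$. Thus, $-H''$ is a direct sum, over the $j+1$ values of $\xi$, of East generators on fewer than $m$ sites.

Under $-H'$, the variable $\xi$ decreases by one at rate $q$ if $\xi\ge2$, and it increases by one at rate at most $p$. The process is killed at rate one if $\xi=1$. Hence, $\psi=\vartheta^\xi$ with $\vartheta=\sqrt{q/p}>1$ satisfies
\[
H'\psi\ge\big(q(1-1/\vartheta)-p(\vartheta-1)\big)\psi=\gamma\psi.
\]
The lowest eigenvalue of $H'$ has a non-negative eigenfunction. Testing the last inequality against it shows that $H'\ge\gamma$.

By the min-max principle, $\Tr e^{-uH^{(j)}}\le e^{-\gamma u}\Tr e^{-uH''}\le me^{-\gamma u}\max_{i<m}Z_i(u)$. Therefore, $Z_m(u)\le1+\frac12\max_{i<m}Z_i(u)$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:optimal}(a)]
Let $t$ be large and let $R$ be as in Proposition~\ref{prop:global}. Apply Lemma~\ref{lem:trace} with $V=2R$, so that $u=O(\log t)$. Let $Q$ be an interval of $m\le V$ sites. Relative entropy is at most the $\chi^2$-divergence, whose average over the initial state at time $s$ is $Z_m(2s)-1$. Using \eqref{eq:gap}, we get
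\[
I_Q(t-1)\le Z_m(2t-2)-1\le e^{-\lambda(2t-2-u)}\big(Z_m(u)-1\big)\le t^Ce^{-2\lambda t}.
\]
As $2\lambda<3$, Proposition~\ref{prop:global} gives $I_{\Lambda_n}(t)\le nt^Ce^{-2\lambda t}$ for $n\ge R$. By \eqref{eq:Ibeta}, $t_n(\e)\le\frac12\Trel\log n+O(\log\log n)$. The matching lower bound is given by Theorem~\ref{th:main}.
\end{proof}

\subsection{Long rules}
\begin{proof}[Proof of Theorem~\ref{th:optimal}(b)]
Let $q=1/2$ and $\alpha=1-\log_2(1-2^{-k})$. Fix $a>\lambda$ and $0<\theta<1/(a\alpha)$, on which constants may depend in this proof. Set $t=\theta\log n$ and $T=t+\log n$. Let $Q$ be an interval of length $O(\log n)$, centred at $0$, whose $T$-core contains $[-2\log n,2\log n]$.

\emph{Freezing one site.} Choose a non-constant local function $f$ with $\cD(f)\le a\var(f)$. By \eqref{eq:oriented},
\[
\sum_x\langle g_x,H_xg_x\rangle=\cD(f)\le a\sum_x\|g_x\|^2.
\]
By translation invariance, there is thus a local function $g$ of the positive sites with $\|g\|=1$ and $\langle g,H_0g\rangle\le a$. We may assume $g\ge0$, since taking the absolute value does not increase $\langle g,H_0g\rangle$. For $n$ large, this quantity is the same on $Q$ as on $\Z$. By \eqref{eq:jensen}, the probability that $X^Q$ has no legal ring at $0$ until time $t$ is
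\begin{equation}\label{eq:noring}
\langle1,e^{-tH_0}1\rangle\ge\|g\|_\infty^{-2}\langle g,e^{-tH_0}g\rangle\ge c_0e^{-at},\qquad c_0=\|g\|_\infty^{-2}.
\end{equation}
By orientation, this event is independent of the initial state of the non-positive sites.

\emph{Freezing a pattern.} Let $m$ be the smallest positive integer with $2^{-m-1}\le c_0e^{-at}/4$. Then $m=at/\log2+O(1)$, and $m\le2\log n$ for $n$ large because $a\theta<1$. Call a configuration \emph{blocked} if $0$ is healthy and $\{-m,\dots,-1\}$ does not contain $k$ consecutive infected sites. By the Harris inequality \cite{Harris}, the probability $z$ of being blocked is at least $\frac12(1-2^{-k})^m$. In a blocked configuration, no constraint in $\{-m,\dots,-1\}$ is satisfied. This remains true until the first legal ring at $0$.

Let $\mathcal E$ be the event that the configuration at time $0$ is blocked and agrees with the one at time $t$ on $\{-m,\dots,0\}$. Let $\nu$ be the law of $(X^Q_0,X^Q_t(Q^\circ))$ and let $\nu'$ be the product of its marginals. By \eqref{eq:noring},
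\[
\nu(\mathcal E)\ge zc_0e^{-at},\qquad\nu'(\mathcal E)=z2^{-m-1}\le\nu(\mathcal E)/4.
\]
Consequently,
\[
h(\nu,\nu')\ge\tfrac12\left(\sqrt{\nu(\mathcal E)}-\sqrt{\nu'(\mathcal E)}\right)^2\ge\frac{\nu(\mathcal E)}8\ge ce^{-a\alpha t}=cn^{-a\alpha\theta}.
\]
As $a\alpha\theta<1$, Lemma~\ref{lem:lower} gives $\beta_{\Lambda_n}(\theta\log n)\to1$. Letting $a\downarrow\lambda$ shows that this holds for all $\theta<\Trel/\alpha$, which completes the proof.
\end{proof}

\end{document}
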